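\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\om}[1]{\operatorname{#1}}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\ip}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\begin{document}

\title{An Elementary Classification of the Singularities in Extended Dynkin Quiver Varieties}
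\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Helle's classification of the singularities in the quiver varieties of an extended Dynkin quiver with the minimal imaginary root as dimension vector. The proof uses linear algebra, the slice theorem for compact groups and Ehresmann's theorem, and it needs no restriction on the parameter. The same method recovers his hyper-K\"{a}hler bordisms between binary polyhedral spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The quiver varieties of Nakajima \cite{Nakajima94} are hyper-K\"{a}hler quotients of spaces of matrices. Let $Q$ be a quiver with vertices $0,1,\dots,n$ and let $v\in\Z^{n+1}_{\geq0}$. The representations of the doubled quiver $\ovl{Q}$ of dimension $v$ form a quaternionic vector space on which $G_v=\prod_iU(v_i)$ acts with a hyper-K\"{a}hler moment map $\mu$. Each $\xi=(\xi_1,\xi_2,\xi_3)\in\R^3\otimes\R^{n+1}$ determines a central value for $\mu$ and a quotient
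\[ \cM_\xi(Q,v)=\mu^{-1}(\xi)/G_v=\cM_\xi^{\om{reg}}(Q,v)\cup\cM_\xi^{\om{sing}}(Q,v). \]
The regular set consists of the orbits whose stabilizer contains only scalars, and is a hyper-K\"{a}hler manifold. We view $\xi$ as the homomorphism $\Z^{n+1}\to\R^3$ given by $\xi(w)=(\xi_1\cdot w,\xi_2\cdot w,\xi_3\cdot w)$.

Throughout the paper the graph underlying $Q$ is an extended Dynkin diagram of type $\widetilde{ADE}$, with minimal positive imaginary root $\delta$, numbered so that $\delta_0=1$. The vertices $1,\dots,n$ then span a Dynkin diagram with root system $\Phi\subset\Z^n$. The parameters of interest satisfy $\xi(\delta)=0$, and restriction to $\Z^n$ identifies them with $\R^3\otimes\R^n$. Put $\Phi\cap\xi^\perp=\{\alpha\in\Phi:\xi(\alpha)=0\}$. When this set is empty, $\cM_\xi(Q,\delta)$ is one of Kronheimer's smooth ALE spaces \cite{Kronheimer89}. The following theorem describes the other members of the family. Under the additional hypothesis $\xi_1=0$ it is the main result of Helle \cite[Theorem~1.1]{Helle}.

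\begin{theorem}\label{Singularity-Theorem}
Suppose that $\xi(\delta)=0$. Then $\Phi\cap\xi^\perp$ is a (possibly empty) root system in its span, its irreducible components $\Phi_1,\dots,\Phi_r$ are of type $ADE$, and there is a natural bijection
\[ \rho\colon\cM_\xi^{\om{sing}}(Q,\delta)\to\{\Phi_1,\dots,\Phi_r\}. \]
For a singular point $x$, let $\Gamma_x\subset\om{SU}(2)$ be the McKay group of $\rho(x)$. Then there are an open neighborhood $U_x$ of $x$, an open ball $B\subset\C^2$ centered at $0$ and a homeomorphism $U_x\to B/\Gamma_x$ which restricts to a diffeomorphism
\[ \cM_\xi^{\om{reg}}(Q,\delta)\supset U_x-\{x\}\cong(B-\{0\})/\Gamma_x. \]
\end{theorem}

The proof in \cite{Helle} rests on three substantial theorems. The first identifies $\cM_\xi(Q,\delta)$ with an affine GIT quotient, and is the source of the hypothesis $\xi_1=0$. The second is Crawley-Boevey's description of the simple modules over deformed preprojective algebras \cite{Crawley01}. The third is Mayrand's holomorphic local model for singular hyper-K\"{a}hler quotients \cite{Mayrand18}. It is used in place of \cite[Lemma~3.3]{Kronheimer89}, in whose proof Helle reports an apparent gap. We use none of these results, and work with compact groups only.

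Our argument has three steps. First, a solution of $\mu(x)=\xi$ is an orthogonal sum of irreducible solutions, and a dimension count gives the character of the stabilizer on the slice at $x$. Since multiplicities are nonnegative, the dimension vectors of distinct irreducible solutions have nonpositive Cartan pairing. Second, an explicit reflection produces a solution for every root $0<\gamma<\delta$ killed by $\xi$. These two facts give the bijection $\rho$, and the same character identifies the slice with Kronheimer's flat model for $\Gamma_x$. Third, in polar coordinates around $x$ the quadratic equation $\mu=\xi$ becomes a family of equations on a compact sphere which is regular even at radius zero. Ehresmann's theorem then shows that a neighborhood of $x$ is a cone over $S^3/\Gamma_x$. This gives the charts asserted in the theorem, though not the local biholomorphisms that occur in Helle's proof.

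Several of the ingredients have earlier forms. The decomposition into irreducible solutions appears in \cite[Section~6]{Nakajima94}, and reading $\rho$ from the dimensions of the summands is Helle's idea. Proposition~\ref{Character-Prop} is a unitary version of the description of the slice by an Ext-quiver \cite{Crawley03,Nakajima09,Helle}. Lemma~\ref{Reflection-Lemma} is a reflection functor of \cite{Crawley98,Nakajima03} written out in matrices, and Proposition~\ref{Flat-Prop} is \cite[Corollary~3.2]{Kronheimer89} with essentially Kronheimer's argument. We prove all three. Blowing up a zero set with a regular leading term is a method from bifurcation theory \cite{BMS}, and the conical structure of the zero set of a symplectic moment map goes back to \cite{AMM}. Our contribution is to combine these ideas into a direct proof.

Polar coordinates work equally well at infinity, and so we also recover \cite[Theorem~1.2]{Helle} without resolving any singularities.

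\begin{theorem}\label{Bordism-Theorem}
Let $\Gamma_0,\dots,\Gamma_r\subset\om{SU}(2)$ be nontrivial finite subgroups with Dynkin diagrams $K_0,\dots,K_r$, and let the graph of $Q$ be the extension of $K_0$. If $K_1\sqcup\dots\sqcup K_r$ is a full subgraph of $K_0$, then for some $\xi$ the space $X=\cM_\xi^{\om{reg}}(Q,\delta)$ has the following properties.
\begin{enumerate}[label=(\arabic*)]
\item It is a connected hyper-K\"{a}hler $4$-manifold.
\item It contains disjoint open sets $U_i$ diffeomorphic to $(0,\infty)\times S^3/\Gamma_i$, for $0\leq i\leq r$.
\item The complement of $\bigcup_iU_i$ is a compact $4$-manifold with boundary $\bigsqcup_iS^3/\Gamma_i$.
\end{enumerate}
\end{theorem}

Sections 2 and 3 fix notation and state the standard facts we use. Section 4 contains the character formula and the reflection, and Section 5 constructs $\rho$. We prove Theorem~\ref{Singularity-Theorem} in Section 6 and Theorem~\ref{Bordism-Theorem} in Section 7.

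\section{Hyper-K\"{a}hler Reduction}
A \emph{quaternionic representation} of a compact Lie group $G$ is a Euclidean space $M$ with orthogonal complex structures $I_1$, $I_2$ and $I_3=I_1I_2=-I_2I_1$, and an orthogonal action of $G$ commuting with them. We regard $M$ as a complex vector space through $I_1$. Fix an invariant inner product on the Lie algebra $\fg$. The moment map $\mu\colon M\to\R^3\otimes\fg$ is defined by
\[ \ip{\mu_k(x),a}=\tfrac12\ip{ax,I_kx}\qquad(a\in\fg,\ k=1,2,3). \]
It is equivariant and homogeneous of degree two, and
\begin{equation}\label{Quadratic-Eq}
\mu(x+z)=\mu(x)+d\mu_x(z)+\mu(z),\qquad\ip{d\mu_x(z)_k,a}=\ip{ax,I_kz}.
\end{equation}
Multiplying $x$ by a unit quaternion rotates $\mu(x)$ in the factor $\R^3$, and every rotation arises in this way.

Let $\xi\in\R^3\otimes\fg$ be $G$-invariant. The free orbits in $\mu^{-1}(\xi)$ form a submanifold of $M$, and its quotient by $G$ is a hyper-K\"{a}hler manifold of dimension $\dim M-4\dim G$ \cite{HKLR}. This quotient is the \emph{regular set} of $\mu^{-1}(\xi)/G$.

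\begin{definition}
Let $x\in\mu^{-1}(\xi)$ have stabilizer $H$. Put $\fm=\fh^\perp\subset\fg$ and $N=(\fg x)^\perp\subset M$, and write $\mu=\mu^\fm+\mu^\fh$ according to $\fg=\fm\oplus\fh$. The \emph{slice} at $x$ is $W=N\cap\ker d\mu_x$.
\end{definition}

\begin{lemma}\label{Slice-Lemma}
There is an orthogonal decomposition
\[ M=W\oplus\fg x\oplus I_1\fg x\oplus I_2\fg x\oplus I_3\fg x, \]
and $d\mu_x(N)=d\mu_x(M)=\R^3\otimes\fm$. In particular, $W$ is a quaternionic representation of $H$, with moment map $\mu_W=\mu^\fh|_W$.
\end{lemma}
\begin{proof}
By \eqref{Quadratic-Eq}, $\ker d\mu_x=(\sum_kI_k\fg x)^\perp$. This kernel contains $\fg x$, because $\mu$ is constant on the orbit of $x$. So $\fg x\perp I_k\fg x$ for each $k$, and the quaternion relations give the decomposition. The adjoint of $d\mu_x$ is $(a_k)\mapsto-\sum_kI_ka_kx$. By orthogonality its kernel is $\R^3\otimes\fh$, so $d\mu_x$ has image $\R^3\otimes\fm$.
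\end{proof}

The next standard fact lets us recognize a slice from its character.

\begin{lemma}\label{Character-Lemma}
If two quaternionic representations of $G$ are isomorphic as complex representations, then there is an equivariant $\HH$-linear isometry between them.
\end{lemma}
\begin{proof}
On the space of equivariant $\C$-linear maps between them, $f\mapsto I_2fI_2^{-1}$ is an antilinear involution. So the $\HH$-linear maps are a real form of this space. The determinant is a nonzero polynomial on the space, and hence is nonzero at some $\HH$-linear $f$. Take $f(f^*f)^{-1/2}$.
\end{proof}

\section{Quiver Varieties and Root Systems}
The doubled quiver $\ovl{Q}$ contains each edge $h\colon s(h)\to t(h)$ of $Q$ together with its reverse $\ovl{h}$. We put $\ovl{\ovl{h}}=h$, and $\epsilon(h)=1=-\epsilon(\ovl{h})$ for $h\in Q$. For Hermitian spaces $V_i$ of dimension $v_i$, the group $G_v=\prod_iU(V_i)$ acts by conjugation on
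\[ \om{Rep}(\ovl{Q},v)=\bigoplus_{h\in\ovl{Q}}\om{Hom}(V_{s(h)},V_{t(h)}). \]
This is a quaternionic representation with $I_1=\sqrt{-1}$ and $(I_2x)_h=-\epsilon(h)x_{\ovl{h}}^*$. We use the inner product $\om{Re}\om{tr}(xy^*)$ on all spaces of matrices. The moment map is then
\begin{equation}\label{Moment-Eq}
\mu_1(x)_i=\frac{\sqrt{-1}}{2}\sum_{t(h)=i}\bigl(x_hx_h^*-x_{\ovl{h}}^*x_{\ovl{h}}\bigr),\qquad
(\mu_2+\sqrt{-1}\mu_3)(x)_i=\sum_{t(h)=i}\epsilon(h)x_hx_{\ovl{h}}.
\end{equation}
Let $e_0,\dots,e_n$ be the standard basis of $\Z^{n+1}$. The equation $\mu(x)=\xi$ means that $\mu(x)_i=\xi(e_i)\otimes\sqrt{-1}\om{Id}_{V_i}$ for all $i$. (The convention of \cite{Helle} differs by a rotation of the $(\xi_2,\xi_3)$-plane, which does not change $\Phi\cap\xi^\perp$.) Taking traces shows that a solution can exist only if $\xi(v)=0$. The scalars act trivially, and regular sets are always taken with respect to $G_v'=G_v/U(1)$. We identify its Lie algebra with the elements of total trace zero.

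The Cartan pairing on $\Z^{n+1}$ is
\[ (v,w)=2v\cdot w-\sum_{h\in\ovl{Q}}v_{s(h)}w_{t(h)}. \]
We write $v<w$ if $v\neq w$ and $v_i\leq w_i$ for all $i$, and identify $\Z^n$ with $\{v:v_0=0\}$. We need the following textbook facts; see \cite[Chapters~4--6]{Kac90} and \cite[Sections~10--11]{Humphreys78}.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} The pairing is even and positive semidefinite with radical spanned by $\delta$. In particular $(v,v)\geq2$ if $0<v<\delta$. One has $\Phi=\{\alpha\in\Z^n:(\alpha,\alpha)=2\}$, and each $\alpha\in\Phi$ satisfies $0<\pm\alpha<\delta$ for one choice of sign.
\item\label{R2} Positive roots of $\Phi$ with pairwise nonpositive pairings are linearly independent. The irreducible components of a root system correspond to the connected components of its Dynkin diagram, and are of type $ADE$ if all roots have the same length.
\item\label{R3} Let a finite connected graph without loops have adjacency matrix $(a_{jl})$. Suppose that there are positive integers $m_j$ with $2m_j=\sum_la_{jl}m_l$ and $m_0=1$. Then the graph is an extended Dynkin diagram with minimal imaginary root $(m_j)$, and deleting the vertex $0$ leaves the corresponding (connected) Dynkin diagram.
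\end{enumerate}
For a graph as in \ref{R3}, the McKay correspondence \cite{McKay} provides a finite subgroup $\Gamma\subset\om{SU}(2)$, unique up to conjugacy, whose irreducible representations $R_j$ are indexed by the vertices and satisfy
\begin{equation}\label{McKay-Eq}
\dim R_j=m_j,\qquad\dim\bigl(\C^2\otimes\om{Hom}(R_j,R_l)\bigr)^\Gamma=a_{jl}.
\end{equation}
We call $\Gamma$ the \emph{McKay group} of the graph, or of its finite root system.

\section{Unitary Representations of Quivers}
In this section we establish the existence and uniqueness statements on which the classification depends. A \emph{$\xi$-representation} is a graded Hermitian space $V=\bigoplus_iV_i$ with maps $x=(x_h)$ satisfying $\mu(x)=\xi$. Isomorphisms are graded unitary maps, so $\cM_\xi(Q,v)$ is the set of isomorphism classes of dimension $v$. By \eqref{Moment-Eq}, an orthogonal sum is a $\xi$-representation if and only if its summands are. We call $x\neq 0$, or more generally any $x$ with $V\neq0$, \emph{irreducible} if it is not a nontrivial orthogonal sum.

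The maps $x_h$, their adjoints and the projections onto the $V_i$ generate a $*$-algebra. Hence, by complete reducibility and Schur's lemma,
\begin{equation}\label{Decomposition-Eq}
x\cong\bigoplus_{j=0}^d\C^{m_j}\otimes Z_j,\qquad(G_v)_x=\prod_{j=0}^dU(m_j),
\end{equation}
where the $Z_j$ are pairwise nonisomorphic irreducible $\xi$-representations. The $Z_j$ and their multiplicities $m_j\geq1$ are determined by $x$. In particular, $x$ defines a singular point if and only if it is reducible. Write $\gamma^j=\dim Z_j$ and $E_{jl}=\om{Hom}(\C^{m_j},\C^{m_l})$.

\begin{proposition}\label{Character-Prop}
In the complex representation ring of $H=\prod_jU(m_j)$, the slice at $x$ is
\[ [W]=2\sum_j[E_{jj}]-\sum_{j,l}(\gamma^j,\gamma^l)[E_{jl}]. \]
\end{proposition}
\begin{proof}
Let $M=\om{Rep}(\ovl{Q},v)$ and $\fg=\om{Lie}(G_v)$. Lemma~\ref{Slice-Lemma} and $\fg x\cong\fg/\fh$ give $[W]=[M]-2[\fg\otimes\C]+2[\fh\otimes\C]$. As a representation of $H$, the space $V_i$ is the sum of $\gamma^j_i$ copies of each $\C^{m_j}$. Therefore
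\[ [M]=\sum_{j,l}\sum_{h\in\ovl{Q}}\gamma^j_{s(h)}\gamma^l_{t(h)}[E_{jl}],\qquad
[\fg\otimes\C]=\sum_{j,l}(\gamma^j\cdot\gamma^l)[E_{jl}],\qquad
[\fh\otimes\C]=\sum_j[E_{jj}].\qedhere \]
\end{proof}

Let $\cS$ be the set of dimension vectors $\gamma$ of irreducible $\xi$-representations with $0<\gamma<\delta$.

\begin{corollary}\label{Obtuse-Cor}
Each $\gamma\in\cS$ satisfies $(\gamma,\gamma)=2$ and is the dimension of a unique irreducible $\xi$-representation, up to isomorphism. Distinct $\gamma,\gamma'\in\cS$ satisfy $(\gamma,\gamma')\leq0$.
\end{corollary}
\begin{proof}
If $x$ is irreducible of dimension $\gamma\in\cS$, then $0\leq\dim_\C W=2-(\gamma,\gamma)$, so $(\gamma,\gamma)=2$ by \ref{R1}. Now let $x=Z_0\oplus Z_1$ be a sum of two nonisomorphic irreducibles with dimensions in $\cS$. Then $H=U(1)^2$, and the character $E_{01}$ occurs in $W$ with multiplicity $-(\gamma^0,\gamma^1)$. So $(\gamma^0,\gamma^1)\leq0$, and in particular $\gamma^0\neq\gamma^1$.
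\end{proof}

We turn to existence. Let $\sigma_i(v)=v-(v,e_i)e_i$ be the simple reflection at the vertex $i$.

\begin{lemma}\label{Reflection-Lemma}
If $\xi(e_i)\neq0$ and there is a $\xi$-representation of dimension $v$, then there is a $(\xi\circ\sigma_i)$-representation of dimension $\sigma_iv$.
\end{lemma}
\begin{proof}
After multiplying by a unit quaternion we may assume that $\xi(e_i)=(c/2,0,0)$ with $c>0$. Put $T=\bigoplus_{t(h)=i}V_{s(h)}$ and collect the maps at $i$ into
\[ a=(\epsilon(h)x_{\ovl{h}})_h\colon V_i\to T,\qquad b=(x_h)_h\colon T\to V_i. \]
The equations at $i$ read $ba=0$ and $bb^*-a^*a=c$. The pair $(a,b)$ enters the equations at the other vertices only through the diagonal blocks of $ab$ and $aa^*-b^*b$.

Since $bb^*$ is invertible, $V_i'=\ker b$ has dimension $\dim T-v_i=(\sigma_iv)_i$, and the orthogonal projection onto it is $P=1-b^*(bb^*)^{-1}b$. The image of $a$ lies in $V_i'$, so $A=(aa^*+c)^{1/2}$ preserves $V_i'$. Define
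\[ a'=A|_{V_i'}\colon V_i'\to T,\qquad b'=A^{-1}ab\colon T\to V_i'. \]
Then $b'a'=0$ and $a'b'=ab$. Using $A^2a=a(a^*a+c)=abb^*$, we find
\begin{align*}
a'^*a'&=(aa^*+c)|_{V_i'}, & b'b'^*&=A^{-1}abb^*a^*A^{-1}|_{V_i'}=aa^*|_{V_i'},\\
a'a'^*&=aa^*+cP, & b'^*b'&=b^*a^*a(bb^*)^{-1}b=b^*b-c(1-P).
\end{align*}
Hence $b'b'^*-a'^*a'=-c$ and $a'a'^*-b'^*b'=aa^*-b^*b+c$. So replacing $(V_i,a,b)$ by $(V_i',a',b')$ changes the sign of the parameter at $i$, and adds $\xi(e_i)$ to the parameter at any other vertex once for each edge joining it to $i$. The new parameter is $\xi\circ\sigma_i$.
\end{proof}

\begin{proposition}\label{Existence-Prop}
If $0<\gamma<\delta$, $(\gamma,\gamma)=2$ and $\xi(\gamma)=0$, then there is a $\xi$-representation of dimension $\gamma$.
\end{proposition}
\begin{proof}
We use induction on $\sum_i\gamma_i$, for all $\xi$ at once. If $\gamma=e_i$, take all maps to be zero. Otherwise, since $\sum_i\gamma_i(\gamma,e_i)=2$, there is an $i$ with $\gamma_i>0$ and $(\gamma,e_i)>0$. The vector $\beta=\gamma-e_i$ satisfies $0<\beta<\delta$, so $2\leq(\beta,\beta)=4-2(\gamma,e_i)$. Thus $(\gamma,e_i)=1$, $(\beta,\beta)=2$ and $\beta=\sigma_i\gamma$.

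If $\xi(e_i)=0$, induction gives a $\xi$-representation of dimension $\beta$, and we add to it the one of dimension $e_i$. If $\xi(e_i)\neq0$, induction gives a $(\xi\circ\sigma_i)$-representation of dimension $\beta$, and we apply Lemma~\ref{Reflection-Lemma} to it.
\end{proof}

\section{Classification of Singularities}
From now on $\xi(\delta)=0$. The set $\Phi\cap\xi^\perp$ is stable under the reflections in its own elements. It is therefore a root system in its span, with components $\Phi_1,\dots,\Phi_r$ of type $ADE$ by \ref{R2}. Make $\cS$ into a graph by joining distinct $\gamma,\gamma'$ with $-(\gamma,\gamma')$ edges, and let $\Delta=\cS\cap\Z^n$.

\begin{lemma}\label{Base-Lemma}
The set $\Delta$ is a base of $\Phi\cap\xi^\perp$.
\end{lemma}
\begin{proof}
By Corollary~\ref{Obtuse-Cor} and \ref{R2}, $\Delta$ is a linearly independent set of positive roots in $\Phi\cap\xi^\perp$. By Proposition~\ref{Existence-Prop}, every positive root in $\Phi\cap\xi^\perp$ is the dimension of a $\xi$-representation. Decomposing this into irreducibles expresses the root as a sum of elements of $\Delta$.
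\end{proof}

For a singular point $x\in\cM_\xi(Q,\delta)$, decomposed as in \eqref{Decomposition-Eq}, put $\cS_x=\{\gamma^0,\dots,\gamma^d\}\subset\cS$.

\begin{theorem}\label{Classification-Theorem}
The set $\cS_x\cap\Delta$ is a base of a component $\rho(x)$ of $\Phi\cap\xi^\perp$. The full subgraph $\cS_x\subset\cS$ is the extended Dynkin diagram of $\rho(x)$, and its minimal imaginary root is $(m_j)$. The map $\rho\colon\cM_\xi^{\om{sing}}(Q,\delta)\to\{\Phi_1,\dots,\Phi_r\}$ is a bijection.
\end{theorem}
\begin{proof}
The $\gamma^j$ are distinct by Corollary~\ref{Obtuse-Cor}, and $\delta=\sum_jm_j\gamma^j$. Since $\delta_0=1$, we may number them so that $\gamma^0\notin\Delta$, $m_0=1$ and $\gamma^1,\dots,\gamma^d\in\Delta$. In particular, they are linearly independent. By \ref{R1}, the kernel of their Gram matrix is then the line spanned by the positive vector $(m_j)$. The restriction of $(m_j)$ to a component of the graph $\cS_x$ also lies in this kernel, so $\cS_x$ is connected. By \ref{R3}, it is an extended Dynkin diagram with minimal imaginary root $(m_j)$, and $\cS_x\cap\Delta$ is the corresponding Dynkin diagram.

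For $\gamma\in\cS-\cS_x$, all terms of the sum
\[ 0=(\gamma,\delta)=\sum_jm_j(\gamma,\gamma^j) \]
are nonpositive, and so they all vanish. Thus $\cS_x$ is a connected component of $\cS$, and $\cS_x\cap\Delta$ is a connected component of $\Delta$. By Lemma~\ref{Base-Lemma} this defines $\rho(x)$.

If $\rho(x)=\rho(y)$, the components $\cS_x$ and $\cS_y$ meet, and hence coincide. They determine the summands by Corollary~\ref{Obtuse-Cor} and the multiplicities by linear independence, so $x=y$. Finally, let $\alpha\in\Delta$. Proposition~\ref{Existence-Prop} gives a $\xi$-representation of dimension $\delta-\alpha$. Its sum with the irreducible one of dimension $\alpha$ is a singular point $x$ with $\alpha\in\rho(x)$. So $\rho$ is onto.
\end{proof}

\begin{remark}
Suppose that $\xi_1=0$, and let $P$ be the orthogonal projection onto a graded subspace preserved by all $x_h$. The equation $\om{tr}(P\mu_1(x))=0$ reads $\sum_h|Px_h(1-P)|^2=0$, so the subspace is an orthogonal summand. Thus the $Z_j$ are the simple summands considered in \cite{Helle}, and $\rho$ is the bijection constructed there.
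\end{remark}

\section{Local Structure and the Proof of Theorem \ref{Singularity-Theorem}}
It remains to describe a neighborhood of a singular point. We first show that it is a cone, and then compute the base of the cone. Recall Ehresmann's theorem, that a proper submersion to an open interval is a trivial smooth fiber bundle.

\begin{lemma}\label{Ehresmann-Lemma}
Let a compact Lie group $H$ act smoothly on a closed manifold $S$ and linearly on a vector space $E$. Let $F_t\colon S\to E$, $t\in\R$, be a smooth family of equivariant maps. Suppose that $0$ is a regular value of $F_0$ and that $H$ acts freely on $F_0^{-1}(0)$. Then for small $\eta>0$,
\[ Y=\{(t,z)\in(-\eta,\eta)\times S:F_t(z)=0\} \]
is a submanifold on which $H$ acts freely and $t$ is a submersion, and there is a diffeomorphism $Y/H\cong(-\eta,\eta)\times F_0^{-1}(0)/H$ preserving $t$.
\end{lemma}
\begin{proof}
Surjectivity of $(dF_t)_z$ and triviality of the stabilizer of $z$ are open conditions on $(t,z)$. As $S$ is compact, they hold on all of $Y$ when $\eta$ is small. Then $Y$ and $Y/H$ are manifolds, and $t$ is a proper submersion on both. Apply Ehresmann's theorem.
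\end{proof}

Call a quaternionic representation $W$ of $H$ \emph{admissible} if $H$ acts freely on $\mu_W^{-1}(0)-\{0\}$. At a point $w$ of this set, $d\mu_W$ is surjective by Lemma~\ref{Slice-Lemma}, and it kills $w$ by homogeneity. So $0$ is a regular value of $\mu_W$ on the unit sphere, and the \emph{link}
\[ L(W)=\{w\in W:|w|=1,\ \mu_W(w)=0\}/H \]
is a closed manifold.

\begin{proposition}\label{Cone-Prop}
In the setting of Section 2, suppose that the slice $W$ at $x\in\mu^{-1}(\xi)$ is admissible. Then $[x]\in\mu^{-1}(\xi)/G$ has an open neighborhood $U$ with $U-\{[x]\}$ in the regular set, and there is a diffeomorphism $U-\{[x]\}\cong(0,\eta)\times L(W)$ which extends to a homeomorphism from $U$ to the open cone on $L(W)$.
\end{proposition}
\begin{proof}
For $z\in N$ define
\begin{equation}\label{Family-Eq}
F_t(z)=\bigl(d\mu_x(z)+t\mu^\fm(z),\ \mu^\fh(z)\bigr)\in(\R^3\otimes\fm)\oplus(\R^3\otimes\fh).
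\end{equation}
By \eqref{Quadratic-Eq}, $\mu(x+tz)-\xi=t\,d\mu_x(z)+t^2\mu(z)$, and $d\mu_x$ takes values in $\R^3\otimes\fm$. So for $t\neq0$ the equation $F_t(z)=0$ is equivalent to $\mu(x+tz)=\xi$. For $t=0$ it says that $z\in W$ and $\mu_W(z)=0$.

Let $S$ be the unit sphere of $N$, and let $w\in S$ be a zero of $F_0$. The derivative of $F_0\colon N\to\R^3\otimes\fg$ at $w$ maps $W$ onto $0\oplus(\R^3\otimes\fh)$ by admissibility, and its first component is onto by Lemma~\ref{Slice-Lemma}. So it is surjective. It kills $w$, and therefore remains surjective on $T_wS$. Lemma~\ref{Ehresmann-Lemma} now applies to $F_t|_S$. With $Y_+=Y\cap\{t>0\}$, it shows that $H$ acts freely on $Y_+$ and that $Y_+/H\cong(0,\eta)\times L(W)$.

Let $N_\eta\subset N$ be the open ball of radius $\eta$. By the slice theorem for compact groups \cite[Chapter~VI]{Bredon}, if $\eta$ is small then $[g,z]\mapsto g(x+z)$ is a diffeomorphism from $G\times_HN_\eta$ onto an open subset of $M$. Hence
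\[ U=\{z\in N_\eta:\mu(x+z)=\xi\}/H \]
is an open neighborhood of $[x]$. Moreover, $[g,(t,z)]\mapsto g(x+tz)$ embeds $G\times_HY_+$ smoothly as the part of $\mu^{-1}(\xi)$ lying over $U-\{[x]\}$. So $U-\{[x]\}$ is regular and diffeomorphic to $Y_+/H$. The coordinate $t$ corresponds to the norm on $N_\eta$, whose sublevel sets form a neighborhood basis of $[x]$ in $U$. The diffeomorphism therefore extends to a homeomorphism across the vertex.
\end{proof}

We now recall Kronheimer's flat model. Let $\Gamma$ be a finite subgroup of $\om{SU}(2)$, viewed as the group of unit quaternions, and let $R$ be its regular representation with orthonormal basis $(u_g)_{g\in\Gamma}$. Let $g\in\Gamma$ act on $\HH\otimes_\R\fu(R)$ by $p\otimes A\mapsto pg^{-1}\otimes gAg^{-1}$, and put
\[ W_\Gamma=(\HH\otimes_\R\fu(R))^\Gamma\cong(\C^2\otimes\om{End}(R))^\Gamma. \]
With $\HH$ acting on the left, this is a quaternionic representation of the group $U(R)^\Gamma$ of unitary maps commuting with $\Gamma$. In the notation of \eqref{McKay-Eq} we have $R=\bigoplus_j\C^{m_j}\otimes R_j$, so
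\begin{equation}\label{Model-Eq}
U(R)^\Gamma=\prod_jU(m_j),\qquad[W_\Gamma]=\sum_{j,l}a_{jl}[E_{jl}].
\end{equation}

\begin{proposition}\label{Flat-Prop}
The representation $W_\Gamma$ of $U(R)^\Gamma/U(1)$ is admissible, and its link is diffeomorphic to $S^3/\Gamma$.
\end{proposition}
\begin{proof}
Write $w\in\HH\otimes\fu(R)$ as $(A_0,A_1,A_2,A_3)$ in the standard basis of $\HH$. The moment map $\nu$ of the full group $U(R)$ has components $\nu_1=-[A_0,A_1]-[A_2,A_3]$ and its cyclic permutations in $1,2,3$. It satisfies $\nu(g\cdot w)=g\nu(w)g^{-1}$ for $g\in\Gamma$, so its restriction to $W_\Gamma$ is the moment map of $U(R)^\Gamma$. The cross terms in $|\nu|^2$ cancel by the Jacobi identity, leaving
\[ |\nu(w)|^2=\sum_{k<l}|[A_k,A_l]|^2. \]
Thus $\nu(w)=0$ if and only if the $A_k$ commute. In that case $R$ is the orthogonal sum of the joint eigenspaces $R^p$, $p\in\HH=\R^4$, on which $A_k=\sqrt{-1}p_k$. If $w\in W_\Gamma$, then $gR^p=R^{pg^{-1}}$.

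Suppose also that $w\neq0$, and choose any $p\neq0$ with $R^p\neq0$ and a unit vector $u\in R^p$. The points $pg^{-1}$ are distinct and $\dim R=|\Gamma|$, so the vectors $gu$ form an orthonormal basis of $R$. The map $gu\mapsto u_g$ belongs to $U(R)^\Gamma$ and carries $w$ to
\[ w_p=\sum_{g\in\Gamma}pg^{-1}\otimes\sqrt{-1}\,\Pi_g, \]
where $\Pi_g$ is the projection onto $\C u_g$. Conversely, each $w_p$ lies in $W_\Gamma\cap\nu^{-1}(0)$ and has joint spectrum $p\Gamma$. It follows that $w_p$ and $w_{p'}$ lie in the same orbit if and only if $p\Gamma=p'\Gamma$. For $p\neq0$, an element of $U(R)^\Gamma$ fixing $w_p$ is diagonal and commutes with $\Gamma$, so it is a scalar. This proves admissibility.

The linear isometry $p\mapsto|\Gamma|^{-1/2}w_p$ therefore induces a smooth bijection $S^3/\Gamma\to L(W_\Gamma)$. Since diagonal matrices commute, $\ip{w_{p'},[a,w_p]}=0$ for all $p,p'\in\HH$ and $a\in\fu(R)$. So the image of the isometry is orthogonal to the orbits, and the bijection is an immersion. A bijective immersion is a diffeomorphism.
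\end{proof}

\begin{proof}[Proof of Theorem \ref{Singularity-Theorem}]
The assertions about $\Phi\cap\xi^\perp$ and $\rho$ were proved in Section 5. Let $W$ be the slice at a point above a singular point $x$. By Theorem~\ref{Classification-Theorem}, the graph $\cS_x$ has McKay group $\Gamma_x$ and minimal imaginary root $(m_j)$. Its adjacency matrix is $a_{jl}=-(\gamma^j,\gamma^l)$ for $j\neq l$ and $a_{jj}=0=2-(\gamma^j,\gamma^j)$. So Proposition~\ref{Character-Prop} and \eqref{Model-Eq} show that $W$ and $W_{\Gamma_x}$ are isomorphic complex representations of $\prod_jU(m_j)$.

By Lemma~\ref{Character-Lemma} they are isometric as quaternionic representations. By Proposition~\ref{Flat-Prop}, $W$ is an admissible representation of the stabilizer in $G_\delta'$, with link $S^3/\Gamma_x$. The open cone on $S^3/\Gamma_x$ is $B/\Gamma_x$, so Proposition~\ref{Cone-Prop} with $G=G_\delta'$ gives the required chart.
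\end{proof}

\section{Ends and the Proof of Theorem \ref{Bordism-Theorem}}
Two global facts are needed for the bordisms: the structure at infinity and connectedness. Let $\Gamma$ be the McKay group of $Q$, let $M=\om{Rep}(\ovl{Q},\delta)$ and let $G=G_\delta'$. Since $(\delta,\delta)=0$, we have $\dim M-4\dim G=4$.

\begin{proposition}\label{End-Prop}
For small $\eta>0$, the set $\{[x]\in\cM_\xi(Q,\delta):|x|>1/\eta\}$ is regular and diffeomorphic to $(1/\eta,\infty)\times S^3/\Gamma$, with $|x|$ as the first coordinate.
\end{proposition}
\begin{proof}
By \eqref{Model-Eq} and Lemma~\ref{Character-Lemma}, $M\cong W_\Gamma$. So $M$ is admissible with link $S^3/\Gamma$, and Lemma~\ref{Ehresmann-Lemma} applies to $F_t(z)=\mu(z)-t^2\xi$ on the unit sphere of $M$. The map $(t,z)\mapsto z/t$ identifies $Y\cap\{t>0\}$ with $\{x\in\mu^{-1}(\xi):|x|>1/\eta\}$.
\end{proof}

\begin{proposition}\label{Connected-Prop}
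The manifold $\cM_\xi^{\om{reg}}(Q,\delta)$ is connected.
\end{proposition}
\begin{proof}
We first show that $|x|^2$ has no local maximum on $\mu^{-1}(\xi)$. Suppose that $x$ is one. The slice $W$ at $x$ is admissible with nonempty link: this was shown above for singular $x$, and for regular $x$ we have $H=1$ and $W\cong\HH$. Let $w\in\mu_W^{-1}(0)$ be a unit vector. In the proof of Proposition~\ref{Cone-Prop}, $t$ is a submersion on $Y$, so there is a smooth curve $z(t)=w+t\dot{z}_w+O(t^2)$ in the unit sphere of $N$ with $F_t(z(t))=0$. Differentiating \eqref{Family-Eq} gives $d\mu_x(\dot{z}_w)=-\mu^\fm(w)=-\mu(w)$. The curve $x+tz(t)$ lies in $\mu^{-1}(\xi)$, and
\[ |x+tz(t)|^2=|x|^2+2t\ip{x,w}+t^2\bigl(1+2\ip{x,\dot{z}_w}\bigr)+O(t^3). \]
Hence $\ip{x,w}=0$ and $\ip{x,\dot{z}_w}\leq-\frac12$ for every such $w$.

The projection of $x$ to $W$ is fixed by $H$, so it lies in $\mu_W^{-1}(0)$, and the first condition forces it to vanish. Next, the four vectors $w,I_1w,I_2w,I_3w$ all lie in $\mu_W^{-1}(0)$. Their images under $\mu$ sum to zero, because $\mu_k(I_lw)$ equals $\mu_k(w)$ for $l=k$ and $-\mu_k(w)$ otherwise. The sum $y$ of the four corresponding vectors $\dot{z}$ therefore lies in $N\cap\ker d\mu_x=W$. This gives the contradiction $0=\ip{x,y}\leq-2$.

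The space $\cM_\xi(Q,\delta)$ is locally connected by Theorem~\ref{Singularity-Theorem}, so its components are open. One of them contains the end described in Proposition~\ref{End-Prop}. Any other would be closed and bounded, hence compact, and would contain a local maximum of $|x|^2$. So $\cM_\xi(Q,\delta)$ is connected. Removing the finitely many singular points preserves this, as they have connected punctured neighborhoods.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Bordism-Theorem}]
Let $J\subset\{1,\dots,n\}$ be the vertex set of $K_1\sqcup\dots\sqcup K_r$. Put $\xi(e_i)=0$ for $i\in J$ and $\xi(e_i)=(0,1,0)$ for the other $i\geq1$, and determine $\xi(e_0)$ by $\xi(\delta)=0$. The coefficients of a root all have the same sign, so $\Phi\cap\xi^\perp$ consists of the roots supported on $J$. Its components have Dynkin diagrams $K_1,\dots,K_r$. By Theorem~\ref{Singularity-Theorem} there are exactly $r$ singular points, with groups $\Gamma_1,\dots,\Gamma_r$.

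Part (1) is Proposition~\ref{Connected-Prop}. Choose pairwise disjoint sets consisting of an end as in Proposition~\ref{End-Prop} and a conical neighborhood of each singular point, and then decrease each $\eta$ once more. Let $U_0$ be the resulting end and $U_1,\dots,U_r$ the resulting punctured cones. This gives (2). Their complement in $X$ is closed and bounded in $\cM_\xi(Q,\delta)$, hence compact. The product structures extend beyond the $U_i$, so the complement is a manifold with boundary $\bigsqcup_iS^3/\Gamma_i$. This gives (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMM} J.~M. Arms, J.~E. Marsden and V.~Moncrief, \emph{Symmetry and bifurcations of momentum mappings}, Comm. Math. Phys. \textbf{78} (1981), 455--478.

\bibitem{Bredon} G.~E. Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem{BMS} M.~Buchner, J.~Marsden and S.~Schecter, \emph{Applications of the blowing-up construction and algebraic geometry to bifurcation problems}, J. Differential Equations \textbf{48} (1983), 404--433.

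\bibitem{Crawley01} W.~Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. \textbf{126} (2001), 257--293.

\bibitem{Crawley03} W.~Crawley-Boevey, \emph{Normality of Marsden--Weinstein reductions for representations of quivers}, Math. Ann. \textbf{325} (2003), 55--79.

\bibitem{Crawley98} W.~Crawley-Boevey and M.~P. Holland, \emph{Noncommutative deformations of Kleinian singularities}, Duke Math. J. \textbf{92} (1998), 605--635.

\bibitem{Helle} G.~O. Helle, \emph{Singular quiver varieties over extended Dynkin quivers}, Q. J. Math. \textbf{74} (2023), 911--938; arXiv:2208.09359. Theorem numbers refer to the arXiv version.

\bibitem{HKLR} N.~J. Hitchin, A.~Karlhede, U.~Lindstr\"{o}m and M.~Ro\v{c}ek, \emph{Hyperk\"{a}hler metrics and supersymmetry}, Comm. Math. Phys. \textbf{108} (1987), 535--589.

\bibitem{Humphreys78} J.~E. Humphreys, \emph{Introduction to Lie Algebras and Representation Theory}, Graduate Texts in Mathematics 9, Springer, 1978.

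\bibitem{Kac90} V.~G. Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem{Kronheimer89} P.~B. Kronheimer, \emph{The construction of ALE spaces as hyper-K\"{a}hler quotients}, J. Differential Geom. \textbf{29} (1989), 665--683.

\bibitem{Mayrand18} M.~Mayrand, \emph{Stratification of singular hyperk\"{a}hler quotients}, arXiv:1807.05992.

\bibitem{McKay} J.~McKay, \emph{Graphs, singularities, and finite groups}, Proc. Sympos. Pure Math. \textbf{37}, Amer. Math. Soc., 1980, 183--186.

\bibitem{Nakajima94} H.~Nakajima, \emph{Instantons on ALE spaces, quiver varieties, and Kac--Moody algebras}, Duke Math. J. \textbf{76} (1994), 365--416.

\bibitem{Nakajima03} H.~Nakajima, \emph{Reflection functors for quiver varieties and Weyl group actions}, Math. Ann. \textbf{327} (2003), 671--721.

\bibitem{Nakajima09} H.~Nakajima, \emph{Quiver varieties and branching}, SIGMA \textbf{5} (2009), 003; arXiv:0809.2605.

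\end{thebibliography}

\end{document}
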